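\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
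\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}

\title[Universal Limit Theorems for Random Least Common Multiples]
{Universal Limit Theorems for Random Least Common Multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_1,\ldots,a_n$ be arbitrary positive integers, retain them independently with arbitrary probabilities, and let $L_n$ be the least common multiple of the retained ones. We prove that the cumulants of $\log L_n$ obey the same bounds as those of a sum of independent variables that has the same variance $\sigma_n^2$ and whose terms are bounded by $\Delta_n=\max_j\log a_j$. This gives a Berry--Esseen bound of order $\Delta_n/\sigma_n$ and Cram\'er's tail asymptotics for deviations up to order $\sigma_n^2/\Delta_n$. For the values of an irreducible polynomial of any degree $d\ge2$ we deduce a central limit theorem, a law of the iterated logarithm and subsequential functional moderate deviation principles, although the mean is the subject of Cilleruelo's conjecture. That conjecture predicts $\log\lcm(f(1),\ldots,f(n))\sim(d-1)n\log n$. For generic Galois resolvents we prove the lower bound $d^{1-O(1/\log\log d)}\,n\log n$ for all large $n$. The constants previously known were all below $2$.
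\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(a_j)_{j\ge1}$ be positive integers, and let $(\xi_j)_{j\ge1}$ be independent Bernoulli variables with $\Prob(\xi_j=1)=\theta_j\in(0,1)$. We study
\[
 L_n:=\lcm\{a_j:1\le j\le n,\ \xi_j=1\},
\]
with the convention $\lcm(\varnothing)=1$.

The case $a_j=j$, $\theta_j=\theta$ is well understood. The weak law for $\log L_n$ is due to Cilleruelo, Ru\'e, \v{S}arka and Zumalac\'arregui \cite{CRSZ}, and the strong law and functional central limit theorem (CLT) to Alsmeyer, Kabluchko and Marynych \cite{AKM}. Wang, Yang and Zhou \cite{WYZ} added a functional large deviation principle, a functional moderate deviation principle (MDP) and a Strassen-type law of the iterated logarithm (LIL). Other selection rules are treated in \cite{BMR,BIM,WYZ2}. Sanna \cite{Sanna} found the mean and variance for random $q$-integers.

The fluctuation theory in \cite{AKM,WYZ} has two steps. One first discards the primes below $\sqrt n$, which leaves a sum of independent variables. One then evaluates that sum with the prime number theorem. Both steps fail for $a_j=|f(j)|$, where $f$ is an irreducible polynomial of degree $d\ge2$. A value of $f$ can have several large prime factors, and their distribution is unknown. For $d\ge3$ it is not even known how often two values share a large prime. This is the content of Cilleruelo's conjecture \cite{Cil},
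\begin{equation}\label{eq:Cil}
 \log\lcm(f(1),\ldots,f(n))\sim(d-1)\,n\log n,
\end{equation}
which he proved for $d=2$. For larger $d$, Maynard and Rudnick \cite{MR} obtained a lower bound of order $n\log n$, and Sah \cite{Sah} obtained the constant $1$. Entin \cite{Entin} and Technau \cite{Technau} raised the constant for special polynomials, but it stayed below $2$. An averaged form of \eqref{eq:Cil} is proved in \cite{RZ}.

Our main result is that the Gaussian fluctuations of $\log L_n$ require neither step. For all integers $a_j$ and all probabilities $\theta_j$, normal approximation and tail asymptotics hold with the accuracy of the classical theorems for bounded independent summands. The only parameters are the variance and $\max_j\log a_j$. Limit theorems for polynomial values then follow from a crude lower bound on the variance. Our second result concerns the mean. It gives polynomials for which the lower bound in \eqref{eq:Cil} holds for all large $n$ with the constant $d^{1-o(1)}$.

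We do not prove \eqref{eq:Cil}. For polynomial values we also do not identify the constant in the variance, and our large deviation estimates cover only a fixed neighborhood of the mean on the scale $n\log n$.

In probabilistic terms, $\log L_n$ is the volume of a Boolean model with no geometry and no stationarity. Normal approximation for such volumes is studied in \cite{GP,dB}, and concentration in \cite{GL}. The closest result is Heinrich's cumulant bound for stationary grain models \cite{Heinrich}, whose constants depend on the intensity and the grain distribution. Our constants are absolute, and our bounds are proportional to the true variance. The sources of the ideas we use are listed in Section~\ref{subsec:strategy}.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:reduction} reformulates the problem in terms of random unions. The two main estimates are proved in Sections~\ref{sec:zero} and~\ref{sec:moment} and combined in Section~\ref{sec:cumulant}. Sections~\ref{sec:MDP} and~\ref{sec:LIL} treat the functional results, and Sections~\ref{sec:poly} and~\ref{sec:resolvent} the arithmetic ones. Appendix~\ref{sec:appendix} proves a maximal estimate for increments.

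\section{Main results}\label{sec:main}

Write
\[
 F_n:=\log L_n,\quad \bar F_n:=F_n-\E F_n,\quad
 \sigma_n^2:=\Var F_n,\quad \Delta_n:=\max_{j\le n}\log a_j .
\]
We assume $\Delta_n>0$, so that $\sigma_n>0$. A bar always denotes centering, $\kappa_k$ is the $k$th cumulant, $\Phi$ is the standard normal distribution function, and $p$ is a prime. Our large deviation terminology is that of \cite{DZ}.

\subsection{Cumulants and precise deviations}

The first two theorems concern a single value of $n$ and have no further hypotheses.

\begin{theorem}\label{thm:cumulant}
We have $\E L_n^z\ne0$ for every complex $z$ with $|z|\le1/\Delta_n$, and
\begin{equation}\label{eq:cumulant}
 |\kappa_k(\log L_n)|\le10\,k!\,\sigma_n^2\,(8\Delta_n)^{k-2},\qquad k\ge2 .
\end{equation}
\end{theorem}

Let $I_n(t):=\sup_{h\in\R}\{ht-\log\E e^{h\bar F_n}\}$.

\begin{theorem}\label{thm:Cramer}
The following hold with an absolute constant $c>0$ and absolute implied constants.
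\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sup_{x\in\R}|\Prob(\bar F_n\le x\sigma_n)-\Phi(x)|=O(\Delta_n/\sigma_n)$.
\item For every $t>0$,
\[
 \Prob(|\bar F_n|\ge t)\le2\exp\Big\{-\frac{t^2}{20\sigma_n^2+16\Delta_nt}\Big\}.
\]
\item For $0\le x\le c\,\sigma_n/\Delta_n$ and either sign,
\[
 \frac{\Prob(\pm\bar F_n\ge x\sigma_n)}{1-\Phi(x)}
 =\exp\Big\{\frac{x^2}2-I_n(\pm x\sigma_n)\Big\}
 \Big(1+O\Big(\frac{(1+x)\Delta_n}{\sigma_n}\Big)\Big),
\]
and $I_n(\pm x\sigma_n)=x^2/2+O(x^3\Delta_n/\sigma_n)$.
\end{enumerate}
\end{theorem}

Thus \emph{every} family of random least common multiples with $\sigma_n/\Delta_n\to\infty$ satisfies the CLT. It also satisfies the MDP with speed $b_n^2$ and rate $x^2/2$ whenever $b_n\to\infty$ and $b_n=o(\sigma_n/\Delta_n)$.

\begin{remark}\label{rem:optimal}
These orders are optimal. Take $\theta_j=\theta$ and $n$ distinct primes whose ratios are very close to $1$. Then $F_n/\Delta_n$ is arbitrarily close to a binomial variable. For $\theta=1/2$ the distance in (i) has order $\Delta_n/\sigma_n$, the function $\E L_n^z$ vanishes at $z=\pi i/\Delta_n$, and $\bar F_n$ never exceeds a constant multiple of $\sigma_n^2/\Delta_n$. For $\theta=1/n$ we have $\sigma_n\asymp\Delta_n$, and the limit is Poisson.
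\end{remark}

\subsection{Functional limit theorems}

Now let $\theta_j=\theta$ be fixed, and assume that for large $n$
\begin{equation}\label{eq:H}
 \Delta_{2n}\le C_0\Delta_n,\qquad \sigma_n^2\ge c_0\,n\Delta_n^2,
\end{equation}
where $c_0,C_0>0$. Let $X_n\in C[0,1]$ be the polygonal line with $X_n(j/n)=\bar F_j/\sigma_n$, and let $\Gamma_n$ be its covariance kernel. The reproducing kernel Hilbert space of a kernel $\Gamma$ is denoted by $\cH_\Gamma$, and its closed unit ball by $\cK_\Gamma$.

\begin{theorem}\label{thm:FMDP}
Under \eqref{eq:H}, the sequence $(\Gamma_n)$ is relatively compact in $C([0,1]^2)$. Along every subsequence on which $\Gamma_n\to\Gamma$, the following hold in $C[0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X_n$ converges weakly to the centered Gaussian process with covariance $\Gamma$.
\item If $b_n\to\infty$ and $b_n=o(\sqrt n)$, then $X_n/b_n$ satisfies an MDP with speed $b_n^2$. Its good rate function is $\frac12\norm{\cdot}_{\cH_\Gamma}^2$ on $\cH_\Gamma$ and $+\infty$ elsewhere.
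\end{enumerate}
\end{theorem}

The endpoint LIL needs no convergence of the kernels.

\begin{theorem}\label{thm:LIL}
Under \eqref{eq:H}, almost surely and for either sign,
\begin{equation}\label{eq:LIL}
 \limsup_{n\to\infty}\frac{\pm(\log L_n-\E\log L_n)}{\sqrt{2\sigma_n^2\log\log n}}=1 .
\end{equation}
If moreover $\Gamma_n\to\Gamma$, then almost surely $(X_n/\sqrt{2\log\log n})_{n\ge3}$ is relatively compact in $C[0,1]$ and has cluster set $\cK_\Gamma$.
\end{theorem}

\subsection{Polynomial values}

Let $f\in\Z[x]$ be nonconstant. Take $a_j=|f(j)|$, or $a_j=1$ if $f(j)=0$, and let $\theta_j=\theta$.

\begin{corollary}\label{cor:poly}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $f$ has an irreducible factor of degree at least $2$, and fix $\theta_0<1$. For large $n$, uniformly in $0<\theta\le\theta_0$,
\[
 \sigma_n^2\asymp\theta n\log^2n .
\]
Hence the CLT holds with error $O((\theta n)^{-1/2})$, and Theorem~\ref{thm:Cramer}\textup{(iii)} holds for $x\le c_{f,\theta_0}\sqrt{\theta n}$. For fixed $\theta$, Theorems~\ref{thm:FMDP} and~\ref{thm:LIL} apply.
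\item If $f$ splits over $\Q$ and $\theta$ is fixed, then $\sigma_n^2\gg n\log n$, and the CLT holds with error $O(\sqrt{\log n/n})$.
\end{enumerate}
\end{corollary}

For $f(x)=x$, Theorem~\ref{thm:Cramer}(iii) refines the endpoint MDP of \cite{WYZ} to an estimate with relative error, valid for deviations up to a small constant times $n$.

Our proofs also cover Sanna's model. Let $[j]:=1+x+\cdots+x^{j-1}\in\Z[x]$ be the $j$th $q$-integer.

\begin{corollary}\label{cor:q}
For fixed $\theta$, Theorems~\ref{thm:Cramer}, \ref{thm:FMDP} and~\ref{thm:LIL} hold for $F_n=\deg\lcm\{[j]:j\le n,\ \xi_j=1\}$, with $\Delta_n=n$. Here $\sigma_n^2\asymp n^3$, and $\Gamma_n$ converges along the full sequence.
\end{corollary}

Finally we turn to the size of the least common multiple.

\begin{theorem}\label{thm:resolvent}
Let $s\ge3$, $d=s!$ and $\varepsilon>0$. There is a nonzero $D\in\Z[Y_1,\ldots,Y_s]$ with the following property. Let $\omega_1,\ldots,\omega_s$ be the roots of a monic integer polynomial of degree $s$ with Galois group $S_s$, let $y\in\Z^s$ satisfy $D(y)\ne0$, and put
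\[
 f(x):=\prod_{\pi\in S_s}\Big(x-\sum_{i=1}^sy_{\pi(i)}\omega_i\Big).
\]
Then $f$ is irreducible of degree $d$, and
\begin{equation}\label{eq:resolvent}
 \liminf_{n\to\infty}\frac{\log\lcm(f(1),\ldots,f(n))}{n\log n}\ge\frac{d-1-\varepsilon}{2^{s-1}} .
\end{equation}
In the random model with fixed $\theta$, almost surely $\liminf F_n/(n\log n)$ is at least $\theta$ times the right-hand side.
\end{theorem}

For small $\varepsilon$ the constant in \eqref{eq:resolvent} exceeds $2$ as soon as $s=4$. In general it is $d^{1-O(1/\log\log d)}$, against the conjectured $d-1$.

\subsection{Proof strategies}\label{subsec:strategy}

The variable $F_n$ is the weight of a random union of sets, each of weight at most $\Delta_n$. Nothing limits the number of sets that contain a given element, so there is no sparse dependency graph.

The first step shows that the moment generating function has no zeros in the disc $|z|\le1/\Delta_n$. We regard it as the partition function of a two-species gas of Widom--Rowlinson type \cite{WR}. Two integral identities express the density of each species through that of the other. Such identities, and the continuous induction that accompanies them, were developed for repulsive gases by Michelen and Perkins \cite{MP}, following Weitz \cite{Weitz}. In our setting one of the densities always has positive real part. For this reason no bound on its activity is needed.

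A zero-free disc alone gives normal approximation only up to a logarithmic factor; see Michelen and Sahasrabudhe \cite{MS}. We avoid that loss in the second step, which bounds the real moment generating function in terms of the true variance. One tail is handled in the spirit of Janson's inequality \cite{Janson}. For the other, we show that tilting can make a set much more likely to be unselected only if that set contributes substantially to the variance. The Borel--Carath\'eodory inequality combines the two steps into \eqref{eq:cumulant}. The passage from cumulants to tails is classical \cite{SS}, and the functional results follow the scheme of \cite{WYZ}.

Theorem~\ref{thm:resolvent} is independent of these estimates. If a large prime divides many values of $f$, the corresponding roots satisfy a linear relation with large coefficients. Minkowski's theorem then shows that the prime divides one of a short list of integers. Linear relations between roots were used in a different way in \cite{Entin,Technau}.

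\section{Reduction to random unions}\label{sec:reduction}

Let $\cQ$ be a finite set with weights $w_q\ge0$, and let $K_1,\ldots,K_n$ be subsets with union $\cQ$. We call
\[
 F:=w\Big(\bigcup_{j:\,\xi_j=1}K_j\Big)
\]
a \emph{coverage function of degree at most $\Delta$} if $w(K_j)\le\Delta$ for every $j$. For the least common multiple, $K_j$ is the set of prime powers dividing $a_j$, and $w_{p^k}=\log p$. Then $F=\log L_n$ and $w(K_j)=\log a_j$. Sections~\ref{sec:zero}--\ref{sec:LIL} use only this structure.

Define $\lambda_j>0$ by $1-\theta_j=e^{-\lambda_j}$. For $B\subset\{1,\ldots,n\}$, let $\lambda(B):=\sum_{j\in B}\lambda_j$, and let $V_B$ be the event that $\xi_j=0$ for all $j\in B$. Thus $\Prob(V_B)=e^{-\lambda(B)}$. For $q,r\in\cQ$, put
\[
 B_q:=\{j:q\in K_j\},\quad V_q:=V_{B_q},\quad
 m_q:=\lambda(B_q),\quad m_{qr}:=\lambda(B_q\cap B_r).
\]
The uncovered weight is
\[
 U:=w(\cQ)-F=\sum_qw_q\1_{V_q}.
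\]
Interchanging the order of summation, we see that for every $B$
\begin{equation}\label{eq:degree}
 \sum_rw_r\,\lambda(B\cap B_r)=\sum_{j\in B}\lambda_j\,w(K_j)\le\Delta\,\lambda(B).
\end{equation}

\begin{lemma}\label{lem:variance}
Let $\sigma^2:=\Var F$ and $g_j:=\sum_{q\in K_j}w_qe^{-m_q}$. Then
\begin{equation}\label{eq:variance}
 \sigma^2=\sum_{q,r}w_qw_r\,e^{-m_q-m_r}(e^{m_{qr}}-1)
 =\sum_{q,r}w_qw_r\,(1-e^{-m_{qr}})\,\Prob(V_q\cap V_r),
\end{equation}
and
\begin{equation}\label{eq:variance-bounds}
 \sum_j\lambda_jg_j^2\le\sigma^2\le\min\Big\{\Delta\,w(\cQ),\ \Delta^2\sum_j\lambda_j\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The identities follow from $\Prob(V_q\cap V_r)=e^{-m_q-m_r+m_{qr}}$. The inequality $e^{m_{qr}}-1\ge m_{qr}$ gives the lower bound. By $1-e^{-m_{qr}}\le m_{qr}$ and \eqref{eq:degree}, we have $\sigma^2\le\Delta\sum_qw_qm_qe^{-m_q}$. This is at most $\Delta\,w(\cQ)$, and by \eqref{eq:degree} it is also at most $\Delta^2\sum_j\lambda_j$.
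\end{proof}

\section{A zero-free disc}\label{sec:zero}

We allow both the weights and the probabilities to vary. For $\mu\in[0,\infty)^n$, let $\E_\mu$ refer to independent variables with $\Prob(\xi_j=0)=e^{-\mu_j}$. For $z\in\mathbb C^{\cQ}$, set
\[
 Z(z,\mu):=\E_\mu\exp\Big\{\sum_qz_q\1_{V_q}\Big\},\qquad
 \norm z:=\max_j\sum_{q\in K_j}|z_q| .
\]
For $0\le t\le1$, let $z^{j,t}$ be obtained from $z$ by multiplying the coordinates in $K_j$ by $t$. Let $\mu^{B,t}$ be obtained from $\mu$ by multiplying the coordinates in $B$ by $t$. Where $Z(z,\mu)\ne0$, define
\[
 P_B(z,\mu):=e^{-\mu(B)}\frac{Z(z,\mu^{B,0})}{Z(z,\mu)},\qquad
 R_j(z,\mu):=\frac{Z(z^{j,0},\mu)}{Z(z,\mu)},
\]
and write $P_q:=P_{B_q}$.

Conditioning on $V_q$ shows that $\partial_{z_q}Z=P_qZ$. Conditioning on $\xi_j=1$ turns $Z(z,\mu)$ into $Z(z^{j,0},\mu)$, and therefore $\partial_{\mu_j}Z=(R_j-1)Z$. Integrating these logarithmic derivatives gives
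\begin{align}
 R_j(z,\mu)&=\exp\Big\{-\int_0^1\sum_{q\in K_j}z_q\,P_q(z^{j,t},\mu)\dd t\Big\},\label{eq:R}\\
 P_B(z,\mu)&=\exp\Big\{-\int_0^1\sum_{j\in B}\mu_j\,R_j(z,\mu^{B,t})\dd t\Big\},\label{eq:P}
\end{align}
provided that $Z$ does not vanish on the segment of integration.

\begin{proposition}\label{prop:zero}
If $\norm z\le1$, then $Z(z,\lambda)\ne0$.
\end{proposition}

\begin{proof}
For $0\le\rho\le1$, let
\[
 \cD_\rho:=\{(z,\mu):\norm z\le\rho,\ 0\le\mu_j\le\lambda_j\text{ for all }j\}.
\]
This set is compact. With each of its points it contains the segments in \eqref{eq:R} and \eqref{eq:P}. Call $\rho$ \emph{good} if $Z\ne0$ and $\max_q|P_q|\le1$ throughout $\cD_\rho$. The good values form an interval containing $0$.

If $\rho$ is good, integration along the ray from $0$ to $z$ gives $|Z|\ge e^{-\sum_q|z_q|}\ge e^{-|\cQ|}$ on $\cD_\rho$. By continuity, the interval of good values is closed.

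Suppose that $\rho<1$ is good. By compactness, there is $\rho'\in(\rho,1]$ such that $Z\ne0$ and $\max_q|P_q|\le3/2$ on $\cD_{\rho'}$. On this set the exponent in \eqref{eq:R} has modulus at most $3/2<\pi/2$, so $\operatorname{Re}R_j>0$. Then \eqref{eq:P} gives $|P_q|\le1$, and $\rho'$ is good. It follows that $\rho=1$ is good.
\end{proof}

\section{Exponential moments and the true variance}\label{sec:moment}

\begin{proposition}\label{prop:moment}
Let $F$ be a coverage function of degree at most $\Delta$ with variance $\sigma^2$. Then
\[
 \log\E e^{x\bar F}\le5\sigma^2x^2,\qquad x\in\R,\quad |x|\le\frac1{8\Delta}.
\]
\end{proposition}

We work with $\bar U=-\bar F$. Let $\Prob_{x,\mu}$ be the law with parameters $\mu$ tilted by $e^{xU}$, and abbreviate $\Prob_x:=\Prob_{x,\lambda}$. For $z_q=xw_q$, the quantities of Section~\ref{sec:zero} are
\begin{equation}\label{eq:real}
 P_B=\Prob_{x,\mu}(V_B),\qquad
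 R_j=\E_{x,\mu}\exp\Big\{-x\sum_{r\in K_j}w_r\1_{V_r}\Big\}.
\end{equation}
Define $Y(B)$ by $\Prob_x(V_B)=e^{-\lambda(B)+Y(B)}$. By \eqref{eq:P},
\begin{equation}\label{eq:Y}
 Y(B)=\int_0^1\sum_{j\in B}\lambda_j\big(1-R_j(z,\lambda^{B,t})\big)\dd t .
\end{equation}
The next lemma says that a positive tilt changes $\Prob(V_B)$ by a bounded factor, unless $B$ contributes to the lower bound in \eqref{eq:variance-bounds}.

\begin{lemma}\label{lem:vacancy}
Let $0\le x\le1/(8\Delta)$, and let $m:=\lambda(B)>0$. Then
\[
 \Prob_x(V_B)\le9e^{-m}+x^2\,m\,e^{-5m/8}\sum_{j\in B}\lambda_jg_j^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:real}, $R_j\ge e^{-1/8}\ge7/8$ for every $\mu$. Hence \eqref{eq:P} gives
\begin{equation}\label{eq:crude}
 \Prob_{x,\mu}(V_A)\le e^{-7\mu(A)/8}\qquad\text{for all $A$ and $\mu$}.
\end{equation}
Also $1-R_j\le x\sum_{r\in K_j}w_r\Prob_{x,\mu}(V_r)$. We insert this in \eqref{eq:Y} and use \eqref{eq:crude} together with $\lambda^{B,t}(B_r)\ge tm_r$. The result is
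\[
 Y(B)\le x\sum_rw_r\,\lambda(B\cap B_r)\min\Big\{1,\frac8{7m_r}\Big\}.
\]
By \eqref{eq:degree}, the terms with $m_r>m/8$ contribute at most $64x\Delta/7\le8/7$. In the remaining terms $1\le e^{m/8}e^{-m_r}$. Therefore
\[
 Y(B)\le\frac87+T,\qquad T:=xe^{m/8}\sum_{j\in B}\lambda_jg_j .
\]
If $T\le1$, then $\Prob_x(V_B)\le e^{15/7}e^{-m}\le9e^{-m}$. If $T>1$, then \eqref{eq:crude} and the Cauchy--Schwarz inequality give
\[
 \Prob_x(V_B)\le T^2e^{-7m/8}\le x^2me^{-5m/8}\sum_{j\in B}\lambda_jg_j^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Put $\psi(x):=\log\E e^{x\bar U}$, so that
\[
 \psi'(x)=\sum_qw_q\big(\Prob_x(V_q)-\Prob(V_q)\big).
\]
As $\psi$ is convex and $\psi(0)=\psi'(0)=0$, it suffices to show that $|\psi'(x)|\le10\sigma^2|x|$.

\emph{Negative tilts.} Let $x<0$. Then $R_j\ge1$, so \eqref{eq:P} gives $\Prob_{x,\mu}(V_r)\le e^{-\mu(B_r)}$. By \eqref{eq:real},
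\[
 R_j-1\le e^{1/8}|x|\sum_{r\in K_j}w_re^{-\mu(B_r)} .
\]
For $\mu=\lambda^{B_q,t}$ we have $\mu(B_r)=m_r-(1-t)m_{qr}$. Thus \eqref{eq:Y} yields
\[
 -Y(B_q)\le e^{1/8}|x|\sum_rw_re^{-m_r}(e^{m_{qr}}-1).
\]
Using $1-e^Y\le-Y$ and \eqref{eq:variance}, we obtain
\[
 -\psi'(x)=\sum_qw_qe^{-m_q}\big(1-e^{Y(B_q)}\big)\le e^{1/8}\sigma^2|x| .
\]

\emph{Positive tilts.} Let $x>0$. Write $U^q$ for the value of $U$ after setting $\xi_j=0$ for all $j\in B_q$. Let $\widetilde\E$ be expectation under the original law tilted by $e^{xU^q}$. Jensen's inequality gives
\[
 e^{-Y(B_q)}=\frac{\E e^{xU}}{\E e^{xU^q}}=\widetilde\E e^{-x(U^q-U)}
 \ge e^{-x\widetilde\E(U^q-U)} .
\]
Here
\[
 U^q-U=\sum_rw_r\1_{V_{B_r\setminus B_q}}\big(1-\1_{V_{B_r\cap B_q}}\big).
\]
Under $\widetilde\E$, the variables indexed by $B_q$ keep their original law and are independent of the others. The others have the same law as under $\Prob_x(\,\cdot\mid V_q)$. Hence
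\[
 Y(B_q)\le x\sum_rw_r(1-e^{-m_{qr}})\,\Prob_x(V_r\mid V_q),
\]
and so
\[
 \psi'(x)=\sum_qw_q\Prob_x(V_q)\big(1-e^{-Y(B_q)}\big)
 \le x\sum_{q,r}w_qw_r(1-e^{-m_{qr}})\,\Prob_x(V_q\cap V_r).
\]

Apply Lemma~\ref{lem:vacancy} with $B=B_q\cup B_r$. By \eqref{eq:variance}, its first term contributes $9\sigma^2$ to the double sum. In its second term, bound the sum over $B$ by the sum over $B_q$ plus the sum over $B_r$. The two resulting expressions are equal by symmetry. Since $m^2e^{-5m/8}\le3/2$ and $m\ge m_q$, their total is at most
\[
 2x^2\sum_qw_q\sum_{j\in B_q}\lambda_jg_j^2\cdot\frac3{2m_q}\sum_rw_rm_{qr}
 \le3x^2\Delta^2\sum_j\lambda_jg_j^2\le\sigma^2 .
\]
Here we used \eqref{eq:degree}, the bound $w(K_j)\le\Delta$, and \eqref{eq:variance-bounds}. Thus $\psi'(x)\le10\sigma^2x$.
\end{proof}

\section{Proofs of the cumulant bound and the deviation estimates}\label{sec:cumulant}

\subsection{Cumulants}

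We prove a version for linear combinations. Together with Proposition~\ref{prop:zero}, the case of one function is Theorem~\ref{thm:cumulant}.

\begin{proposition}\label{prop:joint}
Let $F^{(1)},\ldots,F^{(l)}$ be coverage functions of the same variables, each of degree at most $\Delta$ and variance at most $v$. Let $G=\sum_it_iF^{(i)}$, where $t_i\in\R$ and $\sum_i|t_i|\le1$. Then $K(z):=\log\E e^{z\bar G}$ is analytic for $|z|<1/\Delta$, and
\[
 |\kappa_k(G)|\le10\,k!\,v\,(8\Delta)^{k-2},\qquad k\ge2 .
\]
\end{proposition}

\begin{proof}
Take the disjoint union of the $l$ ground sets, and put $z_q=-zt_iw_q$ on the $i$th one. This vector has norm at most $|z|\Delta$, so Proposition~\ref{prop:zero} gives analyticity. Let $R:=1/(8\Delta)$. H\"older's inequality and Proposition~\ref{prop:moment} show that, for $|z|=R$,
\[
 \operatorname{Re}K(z)\le K(\operatorname{Re}z)\le M:=5vR^2 .
\]
The mean of $\operatorname{Re}K$ on this circle is $K(0)=0$. Therefore
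\[
 \frac{|\kappa_k(G)|}{k!}R^k
 =\frac1\pi\Big|\int_0^{2\pi}\big(M-\operatorname{Re}K(Re^{iu})\big)e^{-iku}\dd u\Big|\le2M .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Cramer}}

We drop the index $n$ and write $K(z)=\log\E e^{z\bar F}$. Part (ii) follows from Proposition~\ref{prop:moment} and Markov's inequality with $x=\min\{t/(10\sigma^2),1/(8\Delta)\}$.

By \eqref{eq:cumulant}, there is an absolute $C_1\ge8$ such that $|K'''(z)|\le C_1\Delta\sigma^2$ for $|z|\le1/(16\Delta)$. Put $c_1:=1/(4C_1)$, and let $h$ be real with $|h|\le c_1/\Delta$. Then $s^2:=K''(h)$ lies in $[3\sigma^2/4,5\sigma^2/4]$.

Let $\Prob^h$ be the law tilted by $e^{hF}$, and set $W:=(\bar F-K'(h))/s$. For $|u|\le c_1s/\Delta$, Taylor's formula gives
\[
 \E^he^{iuW}=e^{-u^2/2+\eta(u)},\qquad
 |\eta(u)|\le\frac{C_1\Delta\sigma^2|u|^3}{6s^3}\le\frac{u^2}{18}.
\]
Hence $|\E^he^{iuW}-e^{-u^2/2}|\ll(\Delta/\sigma)|u|^3e^{-u^2/4}$ in this range. Esseen's smoothing inequality \cite[Section~XVI.3]{Feller} gives
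\begin{equation}\label{eq:tilted}
 \sup_y|\Prob^h(W\le y)-\Phi(y)|\ll\Delta/\sigma .
\end{equation}
The case $h=0$ is (i).

For (iii), take $c:=3c_1/4$ and consider the upper tail. There is $h\in[0,c_1/\Delta]$ with $K'(h)=x\sigma$. The bounds on $K''$ and $K'''$ give
\begin{gather*}
 hs\asymp x,\qquad hs=x+O(x^2\Delta/\sigma),\\
 I(x\sigma)=hx\sigma-K(h)=x^2/2+O(x^3\Delta/\sigma).
\end{gather*}
Let $\Psi(u):=e^{u^2/2}(1-\Phi(u))$. A change of measure, integration by parts and \eqref{eq:tilted} yield
\[
 \Prob(\bar F\ge x\sigma)=e^{-I(x\sigma)}\,\E^h\big[e^{-hsW}\1_{\{W\ge0\}}\big]
 =e^{-I(x\sigma)}\big(\Psi(hs)+O(\Delta/\sigma)\big).
\]
For $u\ge0$ we have $\Psi(u)\asymp(1+u)^{-1}$ and $|\Psi'(u)|\ll(1+u)^{-2}$. Thus $\Psi(hs)=\Psi(x)+O(\Delta/\sigma)$, and (iii) follows on dividing by $\Psi(x)$. The same argument with $h\le0$ treats the lower tail.\qed

\section{Proof of the functional MDP}\label{sec:MDP}

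In this section and the next, $c$ and $C$ may depend on the constants in \eqref{eq:H}, and $n$ is large. By \eqref{eq:variance-bounds}, $\Var F_j\le n\Delta_n^2$ for $j\le n$. In particular, $\sigma_n^2\asymp n\Delta_n^2$.

\subsection{Finite-dimensional distributions}

Fix times $t_i$ and real numbers $u_i$, and put $G:=\sum_iu_iX_n(t_i)$. This is a linear combination of the $\bar F_j$ whose coefficients have absolute sum at most $A/\sigma_n$, where $A:=\sum_i|u_i|$. Proposition~\ref{prop:joint} gives $|\kappa_k(G)|\le k!\,(CA)^kn^{1-k/2}$. Consequently, for $b=o(\sqrt n)$,
\[
 \frac1{b^2}\log\E e^{bG}=\frac12\sum_{i,l}u_iu_l\,\Gamma_n(t_i,t_l)+O_A\Big(\frac b{\sqrt n}\Big).
\]
Suppose that $\Gamma_n\to\Gamma$. The choice $b=1$ gives convergence of the finite-dimensional laws. The choice $b=b_n$ gives the finite-dimensional MDP, by the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}.

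\subsection{Tightness and completion of the proof}

Let $\omega(g,\delta)$ be the modulus of continuity of $g$. We claim that
\begin{equation}\label{eq:modulus}
 \Prob(\omega(X_n,\delta)\ge u)\le C\delta^{-1}e^{-cu^2/\delta},\qquad 0<\delta\le1,\ u>0 .
\end{equation}
For $\delta\ge1/n$, apply Lemma~\ref{lem:increments} to $O(1/\delta)$ blocks of at most $\lceil\delta n\rceil$ indices. For $\delta<1/n$, use $|\bar F_{j+1}-\bar F_j|\le\Delta_n$, which gives $\omega(X_n,\delta)\le C\sqrt\delta$.

The set
\[
 S_A:=\{g:g(0)=0,\ \omega(g,2^{-l})\le A2^{-l/4}\text{ for all }l\ge0\}
\]
is compact in $C[0,1]$. Summing \eqref{eq:modulus} over $l$ gives $\Prob(X_n/b\notin S_A)\le Ce^{-cA^2b^2}$ for $A,b\ge1$. Thus $X_n$ is tight, and $X_n/b_n$ is exponentially tight. This proves (i).

The Dawson--G\"artner theorem and the inverse contraction principle \cite[Theorem~4.6.1 and Corollary~4.2.6]{DZ} give the MDP in $C[0,1]$ with good rate function
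\[
 \sup_{(t_i),(u_i)}\Big\{\sum_iu_ig(t_i)-\frac12\sum_{i,l}u_iu_l\Gamma(t_i,t_l)\Big\}.
\]
This is the standard variational formula for $\frac12\norm g_{\cH_\Gamma}^2$; see \cite[Section~8.3]{WYZ}. Finally, Lemma~\ref{lem:increments} gives $\E(X_n(t)-X_n(s))^2\le C|t-s|$. The kernels are therefore bounded and equicontinuous, and the Arzel\`a--Ascoli theorem applies.\qed

\section{Proof of the LIL}\label{sec:LIL}

Put $\ell_n:=\sqrt{2\log\log n}$ and $\Xi_n:=X_n/\ell_n$. By Lemma~\ref{lem:increments} and \eqref{eq:H},
\begin{equation}\label{eq:sigma-regular}
 \sigma_n/\sigma_m=1+O(\sqrt\delta),\qquad m\le n\le(1+2\delta)m,\quad 0<\delta\le1/2 .
\end{equation}

\subsection{Upper bounds}

Fix a small $\delta>0$, and let $n_k:=\floor{(1+\delta)^k}$. Then $\log\log n_k\sim\log k$. By Theorem~\ref{thm:Cramer}(iii), the probabilities of the events $|\bar F_{n_k}|\ge(1+\delta)\sigma_{n_k}\ell_{n_k}$ are summable. By Lemma~\ref{lem:increments},
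\[
 \Prob\Big(\max_{n_k\le n\le n_{k+1}}|\bar F_n-\bar F_{n_k}|\ge A\sqrt\delta\,\sigma_{n_k}\ell_{n_k}\Big)\le Ce^{-cA^2\log\log n_k}.
\]
This is summable for a large constant $A$ that does not depend on $\delta$. The Borel--Cantelli lemma and \eqref{eq:sigma-regular} show that the upper limit in \eqref{eq:LIL} is at most $1+O(\sqrt\delta)$. Now let $\delta\downarrow0$.

Suppose that $\Gamma_n\to\Gamma$, and fix $\varepsilon>0$. The rate function is good, so its infimum over the functions at distance at least $\varepsilon$ from $\cK_\Gamma$ exceeds $1/2$. Theorem~\ref{thm:FMDP} with $b_n=\ell_n$ and the Borel--Cantelli lemma give $\operatorname{dist}(\Xi_{n_k},\cK_\Gamma)\to0$ almost surely. For $n_{k-1}\le n\le n_k$ we have
\[
 \Xi_n(t)=\frac{\sigma_{n_k}\ell_{n_k}}{\sigma_n\ell_n}\,\Xi_{n_k}(tn/n_k).
\]
The set $\cK_\Gamma$ is bounded and equicontinuous. Using \eqref{eq:sigma-regular} and letting $\delta\downarrow0$, we obtain $\operatorname{dist}(\Xi_n,\cK_\Gamma)\to0$. This gives relative compactness and one inclusion for the cluster set.

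\subsection{Lower bounds}

Fix a small $\varepsilon>0$, and now let $n_k:=M^k$ for a large integer $M$. For $j\le n_k$, let $F_j'$ be the coverage function that uses only the indices in $(n_{k-1},j]$. Define $\Xi_k'$ in the same way as $\Xi_{n_k}$, with $\bar F'_j$ in place of $\bar F_j$ and the same normalization. The processes $\Xi_k'$ are independent.

The index sets of $F_j$ and $F_j'$ differ in at most $n_{k-1}$ elements. Apply \eqref{eq:increment} when $j$ is a multiple of $n_{k-1}$, and \eqref{eq:maximal} to both processes between consecutive multiples. For $M$ large in terms of $\varepsilon$, and all large $k$, this gives
\begin{equation}\label{eq:blocks}
 \Prob(\norm{\Xi_{n_k}-\Xi_k'}_\infty\ge\varepsilon)\le CMe^{-c\varepsilon^2M\ell_{n_k}^2}\le k^{-2}.
\end{equation}
By Theorem~\ref{thm:Cramer}(iii), $\Prob(\pm\Xi_{n_k}(1)\ge1-\varepsilon)\ge k^{-1+\varepsilon}$ for large $k$. In view of \eqref{eq:blocks}, the independent events $\{\pm\Xi_k'(1)\ge1-2\varepsilon\}$ have a divergent sum of probabilities, so they occur infinitely often. A second use of \eqref{eq:blocks} shows that $\pm\Xi_{n_k}(1)\ge1-3\varepsilon$ infinitely often. This proves \eqref{eq:LIL}.

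If $\Gamma_n\to\Gamma$ and $\norm g_{\cH_\Gamma}<1$, the MDP gives $\Prob(\norm{\Xi_{n_k}-g}_\infty<\varepsilon)\ge k^{-1+\eta}$ for some $\eta>0$ and all large $k$. The same argument shows that $\norm{\Xi_{n_k}-g}_\infty<3\varepsilon$ infinitely often. Letting $g$ run through a countable dense set and $\varepsilon\downarrow0$ gives the other inclusion.\qed

\section{Variance estimates for arithmetic sequences}\label{sec:poly}

We use one classical fact, which goes back to Nagell \cite{Nagell}; see \cite[Propositions~2.1 and~3.1]{Sah} or \cite[Section~2]{Entin}. If $g\in\Z[x]$ is irreducible of degree $e\ge2$ and $C\ge1$ is fixed, then
\begin{equation}\label{eq:Nagell}
 \sum_{j\le n}\sum_{p>Cn}v_p(g(j))\log p=(e-1+o(1))\,n\log n .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $d=\deg f$, and note that $\Delta_n\asymp\log n$.

In case (i) we have $\lambda_j\asymp\theta$, and the upper bound follows from \eqref{eq:variance-bounds}. For large $n$, a prime $p>n$ divides at most $d$ of $a_1,\ldots,a_n$. Hence
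\[
 g_j\ge(1-\theta_0)^d\sum_{p>n}v_p(a_j)\log p .
\]
Applying \eqref{eq:Nagell} to a nonlinear irreducible factor gives $\sum_jg_j\gg n\log n$. By \eqref{eq:variance-bounds} and the Cauchy--Schwarz inequality, $\sigma_n^2\gg\theta n\log^2n$.

In case (ii), let $n$ be large and $n/4<p\le n/2$. Then $f$ has a root modulo $p$. Its residue class contains at least two indices $j\le n$, and $f$ vanishes at no more than one of them. So $p$ divides at least one and at most $4d$ of the $a_j$. All terms in \eqref{eq:variance} are nonnegative. Keeping those with $q=r=p$ gives $\sigma_n^2\gg\sum_{n/4<p\le n/2}\log^2p\gg n\log n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:q}]
Factoring $[j]$ into cyclotomic polynomials shows that $F_n$ is a coverage function, with $K_j=\{q>1:q\mid j\}$ and $w_q=\varphi(q)$. Thus $w(K_j)=j-1$. For $n/2<j\le n$ we have $g_j\ge(1-\theta)\varphi(j)$. Hence \eqref{eq:variance-bounds} gives $\sigma_n^2\asymp n^3$, and \eqref{eq:H} holds.

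Let $0<s\le t\le1$ and $\rho:=1-\theta$. Then
\[
 \Cov(F_{\floor{ns}},F_{\floor{nt}})=\sum_{q,r>1}\varphi(q)\varphi(r)\,
 \rho^{\floor{ns/q}+\floor{nt/r}}\big(\rho^{-\floor{ns/\lcm(q,r)}}-1\big).
\]
Write $q=ka$ and $r=kb$ with $\gcd(a,b)=1$. The factor after $\varphi(q)\varphi(r)$ lies in $[0,1]$ and vanishes unless $k\le n/(ab)$. The terms with given $(a,b)$ therefore sum to at most $n^3/(ab)^2$.

For fixed $(a,b)$, that factor is a Riemann integrable function of $k/n$. Moreover, $x^{-3}\sum_{k\le x}\varphi(ka)\varphi(kb)$ converges as $x\to\infty$, by \cite[Lemma~3.4]{Sanna}. Dominated convergence shows that $n^{-3}\Cov(F_{\floor{ns}},F_{\floor{nt}})$ converges. So $\Gamma_n$ converges pointwise, and by equicontinuity it converges uniformly.
\end{proof}

\section{Proof of the lower bound for resolvents}\label{sec:resolvent}

Let $P_\pi$ be the permutation matrix with $(P_\pi y)_i=y_{\pi(i)}$. The roots of $f$ are $\alpha_\pi:=(P_\pi y)\cdot\omega$, and they lie in $\mathbb K:=\Q(\omega_1,\ldots,\omega_s)$. We first note that
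\begin{equation}\label{eq:irrational}
 u\cdot\omega\notin\Q\qquad\text{if }u\in\Z^s\setminus\{0\}\text{ and }\textstyle\sum_iu_i=0 .
\end{equation}
Indeed, invariance under the transposition $(i\,l)$ would force $u_i=u_l$. We let $D$ be divisible by $\prod_{i<l}(Y_i-Y_l)$. Then the $\alpha_\pi$ are distinct and conjugate, so $f$ is irreducible.

\subsection{Circuits and the choice of $D$}

Let $Y$ be a vector of indeterminates. Given a tuple $(\pi_0,\ldots,\pi_r)$ with $1\le r\le s$, put $M_i:=P_{\pi_i}-P_{\pi_0}$. Call the tuple a \emph{circuit} if the matrices $M_1,\ldots,M_r$ are linearly independent over $\Q$, while the vectors $M_1Y,\ldots,M_rY$ have rank $r-1$ over $\Q(Y)$. A circuit has $r\ge2$, and there are at most $sd^{s+1}$ circuits.

Every $T\subset S_s$ with $|T|>2^{s-1}$ contains a circuit. To see this, note that an affine space of dimension $k$ contains at most $2^k$ vectors with entries in $\{0,1\}$, since some $k$ coordinates determine its points. So $T$ provides $s$ independent matrices $M_i$. The vectors $M_iY$ have coordinate sum zero, so they are dependent. A minimal dependent subfamily gives a circuit.

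Let $H$ be so large that $\tau:=sH^{-1/s}$ satisfies $\tau\le1$ and $2\tau sd^{s+4}\le\varepsilon$. For each circuit, include the following factors in $D$:
\begin{itemize}
\item a nonzero minor of order $r-1$ of $(M_1Y,\ldots,M_rY)$;
\item for each $c\in\Z^r$ with $0<|c|\le H$, a nonzero coordinate of $\sum_ic_iM_iY$.
\end{itemize}
Here $|c|$ is the Euclidean norm. If $D(y)\ne0$, the integer relations among $M_1y,\ldots,M_ry$ form a group $\Z c$ with $c$ primitive and $|c|>H$.

The orthogonal projection of $\Z^r$ onto $c^\perp$ is a lattice of rank $r-1$ and covolume $1/|c|$. By Minkowski's theorem, some $e\in\Z^r$ has a nonzero projection of length at most $\sqrt s\,H^{-1/s}$. Hence
\begin{equation}\label{eq:short}
 |e\cdot\nu|\le\tau n\qquad\text{whenever }\nu\in c^\perp\text{ and }\max_i|\nu_i|\le n .
\end{equation}
Since $e\notin\Q c$, the vector $\sum_ie_iM_iy$ is nonzero. By \eqref{eq:irrational}, the algebraic integer $\beta:=\sum_ie_i(\alpha_{\pi_i}-\alpha_{\pi_0})$ is irrational. We fix one triple $(c,e,\beta)$ for each circuit, and let $C$ be the largest value of $\sum_i|c_i|$.

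\subsection{Primes dividing many values}

Call a prime $p>Cn$ \emph{exceptional} if it divides more than $2^{s-1}$ of $f(1),\ldots,f(n)$. Let $\mathfrak p$ be a prime of $\mathbb K$ above such a $p$. Each $j\le n$ with $p\mid f(j)$ is congruent to some $\alpha_\pi$ modulo $\mathfrak p$, and different $j$ give different $\pi$. So there are a circuit and integers $1\le j_0,\ldots,j_r\le n$ with $j_i\equiv\alpha_{\pi_i}\pmod{\mathfrak p}$.

Put $\nu_i:=j_i-j_0$. Then $c\cdot\nu\equiv0\pmod p$ and $|c\cdot\nu|\le Cn<p$, so $c\cdot\nu=0$. By \eqref{eq:short}, the integer $k:=e\cdot\nu$ satisfies $|k|\le\tau n$. Also $k\equiv\beta\pmod{\mathfrak p}$. Thus $p$ divides $N_{\mathbb K/\Q}(k-\beta)$, which is a nonzero integer of size $O(n^d)$. Summing over circuits and over $k$ gives
\[
 \sum_{p\text{ exceptional}}\log p\le(2\tau sd^{s+2}+o(1))\,n\log n .
\]

For large $n$, a prime $p>n$ divides at most $d$ of the values, each with exponent at most $d$. The exceptional primes therefore contribute at most $(\varepsilon+o(1))n\log n$ to \eqref{eq:Nagell} with $g=f$. Every other prime $p>Cn$ satisfies
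\[
 \max_{j\le n}v_p(f(j))\ge2^{1-s}\sum_{j\le n}v_p(f(j)).
\]
Multiplying by $\log p$ and summing proves \eqref{eq:resolvent}.

In the random model, each prime power dividing some $f(j)$ with $j\le n$ divides $L_n$ with probability at least $\theta$. Hence $\E F_n\ge\theta\log\lcm(f(1),\ldots,f(n))$. By Corollary~\ref{cor:poly} and \eqref{eq:LIL}, $\bar F_n=o(n\log n)$ almost surely. This proves the last assertion.\qed

\appendix

\section{A maximal estimate for increments}\label{sec:appendix}

Suppose that $w(K_j)\le\Delta$ for all $j\le n$. For $J\subset\{1,\ldots,n\}$, let $F(J)$ be the coverage function that uses only the indices in $J$.

\begin{lemma}\label{lem:increments}
If $J\subset J'$ and $|J'\setminus J|\le l$, then $\Var(F(J')-F(J))\le4\Delta^2l$ and
\begin{equation}\label{eq:increment}
 \Prob(|\bar F(J')-\bar F(J)|\ge t)\le4\exp\Big\{-\frac{t^2}{112\Delta^2l}\Big\},\qquad t>0 .
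\end{equation}
If $J_0\subset J_1\subset\cdots\subset J_l$ and each step adds at most one index, then, with absolute constants,
\begin{equation}\label{eq:maximal}
 \Prob\Big(\max_{i\le l}|\bar F(J_i)-\bar F(J_0)|\ge t\Big)\le C\exp\Big\{-\frac{ct^2}{\Delta^2l}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The difference $F(J')-F(J)$ is unchanged if we replace the ground set by $\bigcup_{j\in J'\setminus J}K_j$, whose weight is at most $\Delta l$. After this replacement, both coverage functions have variance at most $\Delta^2l$, by \eqref{eq:variance-bounds}. This gives the variance bound. The difference takes values in $[0,\Delta l]$, so we may assume $t\le\Delta l$. Theorem~\ref{thm:Cramer}(ii), applied to each function at level $t/2$, gives \eqref{eq:increment}.

For \eqref{eq:maximal}, repeat the last set so that the chain has length $2^b<2l$. At level $h\in\{0,\ldots,b\}$ there are $2^h$ dyadic intervals of length $2^{b-h}$. Every initial interval is a disjoint union of dyadic intervals, at most one from each level. Assign the threshold $2^{-h/4}t/8$ to level $h$. These thresholds sum to less than $t$. By \eqref{eq:increment}, the probability in \eqref{eq:maximal} is at most
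\[
 4\sum_{h\ge0}2^h\exp\{-2^{h/2}u\},\qquad u:=\frac{c't^2}{\Delta^2l},
\]
with an absolute $c'>0$. This is $O(e^{-u})$ for $u\ge1$, and the claim is trivial for $u<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} G. Alsmeyer, Z. Kabluchko and A. Marynych, \emph{Limit theorems for the least common multiple of a random set of integers}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4585--4603.

\bibitem{dB} E. del Barrio, \emph{Berry--Esseen bounds for weighted averages of Poisson avoidance functionals}, arXiv:1512.04269.

\bibitem{BMR} A. Bostan, A. Marynych and K. Raschel, \emph{On the least common multiple of several random integers}, J. Number Theory \textbf{204} (2019), 113--133.

\bibitem{BIM} D. Buraczewski, A. Iksanov and A. Marynych, \emph{Central limit theorem for the least common multiple of a uniformly sampled $m$-tuple of integers}, J. Number Theory \textbf{233} (2022), 301--336.

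\bibitem{Cil} J. Cilleruelo, \emph{The least common multiple of a quadratic sequence}, Compos. Math. \textbf{147} (2011), 1129--1150.

\bibitem{CRSZ} J. Cilleruelo, J. Ru\'e, P. \v{S}arka and A. Zumalac\'arregui, \emph{The least common multiple of random sets of positive integers}, J. Number Theory \textbf{144} (2014), 92--104.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Entin} A. Entin, \emph{Lower bounds on the least common multiple of a polynomial sequence and its radical}, arXiv:2401.05184.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GP} L. Goldstein and M. D. Penrose, \emph{Normal approximation for coverage models over binomial point processes}, Ann. Appl. Probab. \textbf{20} (2010), 696--721.

\bibitem{Heinrich} L. Heinrich, \emph{Large deviations of the empirical volume fraction for stationary Poisson grain models}, Ann. Appl. Probab. \textbf{15} (2005), 392--420.

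\bibitem{Janson} S. Janson, \emph{Poisson approximation for large deviations}, Random Structures Algorithms \textbf{1} (1990), 221--229.

\bibitem{GL} G. Last and F. Gieringer, \emph{Concentration inequalities for measures of a Boolean model}, arXiv:1703.04971.

\bibitem{MR} J. Maynard and Z. Rudnick, \emph{A lower bound on the least common multiple of polynomial sequences}, Riv. Mat. Univ. Parma \textbf{12} (2021), 143--150.

\bibitem{MP} M. Michelen and W. Perkins, \emph{Analyticity for classical gasses via recursion}, arXiv:2008.00972.

\bibitem{MS} M. Michelen and J. Sahasrabudhe, \emph{Central limit theorems and the geometry of polynomials}, arXiv:1908.09020.

\bibitem{Nagell} T. Nagell, \emph{G\'en\'eralisation d'un th\'eor\`eme de Tchebycheff}, J. Math. Pures Appl. (8) \textbf{4} (1921), 343--356.

\bibitem{RZ} Z. Rudnick and S. Zehavi, \emph{On Cilleruelo's conjecture for the least common multiple of polynomial sequences}, Rev. Mat. Iberoam. \textbf{37} (2021), 1441--1458.

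\bibitem{Sah} A. Sah, \emph{An improved bound on the least common multiple of polynomial sequences}, J. Th\'eor. Nombres Bordeaux \textbf{32} (2020), 891--899.

\bibitem{Sanna} C. Sanna, \emph{On the least common multiple of random $q$-integers}, arXiv:2012.04914.

\bibitem{SS} L. Saulis and V. A. Statulevi\v{c}ius, \emph{Limit Theorems for Large Deviations}, Kluwer, 1991.

\bibitem{Technau} M. Technau, \emph{Zero sums amongst roots and Cilleruelo's conjecture on the LCM of polynomial sequences}, arXiv:2401.05724.

\bibitem{WYZ} S. Wang, G. Yang and W. Zhou, \emph{Functional limit theorems for random least common multiples}, arXiv:2607.08129.

\bibitem{WYZ2} S. Wang, G. Yang and W. Zhou, \emph{Phase transitions for random least common multiples with memory}, arXiv:2611.11301.

\bibitem{Weitz} D. Weitz, \emph{Counting independent sets up to the tree threshold}, Proc. 38th ACM Symposium on Theory of Computing (2006), 140--149.

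\bibitem{WR} B. Widom and J. S. Rowlinson, \emph{New model for the study of liquid--vapor phase transitions}, J. Chem. Phys. \textbf{52} (1970), 1670--1684.

\end{thebibliography}

\end{document}
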